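# A short proof of stability for maximal graphs without odd cycles sharing an edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_{s,k}$ consist of $s$ cycles of length $2k+1$ sharing an edge, where $s,k\ge2$. Wang, Wang and Yang proved that a maximal $F_{s,k}$-free graph with $n$ vertices and $n^2/4-o(n^{(s+2)/(s+1)})$ edges has an induced complete bipartite subgraph on $n-o(n)$ vertices, and that this is best possible. We give a short, self-contained proof. Its main step is a first-moment calculation that uses only the order and the maximum degree $\Delta$ of the forbidden graph. It gives stability with error term $o(n^{1+1/\Delta})$ for every non-bipartite graph with a critical edge.

## 1. Introduction

A graph is *maximal $F$-free* if it contains no copy of $F$, but adding any new edge creates one. An edge $e$ of $F$ is *critical* if $\chi(F-e)<\chi(F)$. The graph $F_{s,k}$ consists of $s$ cycles of length $2k+1$ that share one edge and are otherwise disjoint. It has chromatic number $3$ and maximum degree $s+1$, and the shared edge is critical.

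### Previous results

Answering a question of Tyomkyn and Uzzell [8], Popielarz, Sahasrabudhe and Snyder [6] proved that an $n$-vertex maximal $K_{r+1}$-free graph with $(1-\frac1r)\frac{n^2}{2}-o(n^{1+1/r})$ edges has an induced complete $r$-partite subgraph on $n-o(n)$ vertices. They also showed that the error term is sharp. Wang, Wang, Yang and Yuan [10] proved the analogue for odd cycles, with error term $o(n^{3/2})$.

Gerbner [4] conjectured that $o(n^{1+1/r})$ suffices for every $(r+1)$-chromatic graph with a critical edge. He proved this for $r=2$ when every edge has an end in a triangle. Wang, Wang and Yang [9, Theorem 1.5] disproved the conjecture by showing that the sharp error term for $F_{s,k}$ is $o(n^{(s+2)/(s+1)})$ for all $s,k\ge2$. We prove both halves of their theorem in the following quantitative form.

**Theorem 1.** *Let $s,k\ge2$.*

*(a) For $n\ge n_0(s,k)$ and every $\alpha>0$, every $n$-vertex maximal $F_{s,k}$-free graph with at least $n^2/4-\alpha n^{\frac{s+2}{s+1}}$ edges has an induced complete bipartite subgraph on at least $\bigl(1-(s+1)4^{s+2}\alpha\bigr)n$ vertices.*

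*(b) For $0<\alpha\le\frac12$ and $n\ge n_1(s,k,\alpha)$, there is an $n$-vertex maximal $F_{s,k}$-free graph with at least $n^2/4-2ks\alpha n^{\frac{s+2}{s+1}}$ edges in which every induced complete bipartite subgraph has at most $(1-\alpha^s)n$ vertices.*

In [9], the constant in (a) is $4(12sk)^{s+3}$. Ours is smaller and independent of $k$.

### What is new

Most of the work lies in (a). The only earlier proof I know is that of [9]. It uses a structural lemma of Gerbner, Simonovits's critical-edge theorem and the Erdős–Gallai theorem. It sorts the non-edges by their position in the copies of $F_{s,k}$ that they create, and runs four deletion processes. The hardest case requires rerouting paths and repairing non-injective homomorphisms.

We replace this case analysis by one short counting argument, Lemma 3. The proof of Theorem 1 relies on no outside result. Since the argument ignores the shape of the forbidden graph, it proves the following more general statement, of which Theorem 1(a) is the case $F=F_{s,k}$.

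**Theorem 2.** *Let $F$ be a $3$-chromatic graph with a critical edge and maximum degree $\Delta$, and put $C=\Delta4^{\Delta+1}$. For $n\ge n_0(F)$ and every $\alpha>0$, every $n$-vertex maximal $F$-free graph with at least $n^2/4-\alpha n^{1+1/\Delta}$ edges has an induced complete bipartite subgraph on at least $(1-C\alpha)n$ vertices.*

Sections 2 and 3 prove Theorem 2. Section 4 proves Theorem 1(b), using the construction of [9] with a shorter verification. Section 5, which is not needed for Theorem 1, extends Theorem 2 to all chromatic numbers. To my knowledge, Theorem 2 and this extension are new.

Throughout, $F$ has $h$ vertices and maximum degree $\Delta\ge2$, and $N(x)$ is the neighbourhood of $x$.

## 2. The counting lemma

The proof below starts by replacing a vertex of a copy of $F$ with a common neighbour, as in Claim 4 of [9]. It then adapts the random-subset method used for set-pair inequalities of Bollobás type [2, 7].

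**Lemma 3.** *Let $G$ be maximal $F$-free, and let $U,W,T$ partition its vertex set. Suppose that $U$ is independent and that every set of at most $\Delta$ vertices of $W$ has at least $h$ common neighbours. Let $d\ge\max\{h,|T|\}$. Call a vertex of $U\cup W$* light *if it lies in at most $d$ non-edges between $U$ and $W$.*

*Then the set $B$ of light vertices of $U$ that have a light non-neighbour in $W$ satisfies*
$$|B|\le |T|\,(4d)^{\Delta-1}.$$

*Proof.* For each $x\in B$, fix a light non-neighbour $y\in W$ and a copy of $F$ in $G+xy$. This copy uses the edge $xy$. Let $A_x$ be the set of neighbours of $x$ in the copy other than $y$. Then
$$|A_x|\le\Delta-1\qquad\text{and}\qquad A_x\subseteq N(x)\subseteq W\cup T .$$

A common neighbour of $A_x\cup\{y\}$ outside the copy could replace $x$, giving a copy of $F$ in $G$. So all common neighbours of $A_x\cup\{y\}$ in $G$ are vertices of the copy other than $y$, and there are fewer than $h$ of them. This has two consequences.

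1. *The set $A_x$ meets $T$.* Otherwise $A_x\cup\{y\}\subseteq W$, contrary to the hypothesis on $W$.
2. *The set $A_x$ has at most $2d$ common neighbours in $U$.* Indeed, fewer than $h$ of them are adjacent to $y$, and at most $d$ are not, since $y$ is light.

By (1), it suffices to show that $B_t=\{x\in B: t\in A_x\}$ has size at most $(4d)^{\Delta-1}$ for each $t\in T$.

Form a random set $R\subseteq W\cup T$ by taking $t$, and taking each other vertex independently with probability $p=1/(4d)$. Say that $x\in B_t$ is *caught* if
$$A_x\subseteq R\subseteq N(x).$$
The first inclusion holds with probability at least $p^{\Delta-2}$. The vertex $x$ is adjacent to $t$ and has at most $d+|T|\le2d$ non-neighbours in $W\cup T$. So the second inclusion holds with probability at least $1-2dp=\frac12$. The two events depend on disjoint sets of vertices, so $x$ is caught with probability at least $\frac12p^{\Delta-2}$.

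On the other hand, if $x$ is caught, then every caught vertex $x'$ satisfies $A_x\subseteq R\subseteq N(x')$. By (2), at most $2d$ vertices are caught, whatever $R$ is. Taking expectations gives
$$\tfrac12p^{\Delta-2}|B_t|\le 2d,$$
that is, $|B_t|\le(4d)^{\Delta-1}$. ∎

## 3. Proof of Theorem 2

In this section $F$ is $3$-chromatic with a critical edge $e$. The ends of $e$ have the same colour in any proper $2$-colouring of $F-e$. Hence $F$ is contained in $K_{h,h}$ with one edge added inside a class.

We obtain the partition for Lemma 3 in the standard way, by deleting vertices of low degree (compare [4, 6]). This needs the following classical fact [1, 3]. We include a proof, whose second half is the Kővári–Sós–Turán count [5].

**Lemma 4.** *An $F$-free graph $H$ with $q\ge q_0:=5h\binom{5h}{h}$ vertices and minimum degree greater than $2q/5$ is bipartite.*

*Proof.* Suppose not, and take a shortest odd cycle, of length $\ell$. It is an induced cycle.

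Suppose that $\ell\ge5$. The degrees of its vertices sum to more than $2q$, so some vertex $z$ has three neighbours on the cycle, and $z$ lies off the cycle. These neighbours cut the cycle into three arcs. Each arc has length at least $2$, since $H$ has no triangle. One arc has odd length, at most $\ell-4$, and together with $z$ it forms a shorter odd cycle. This is a contradiction.

So the cycle is a triangle. Its degrees sum to more than $6q/5$. By inclusion–exclusion, two of its vertices $u,v$ have more than $q/15\ge5h$ common neighbours. Let $L$ be a set of $5h$ of them, and let $a$ be the number of vertices with at least $h$ neighbours in $L$. Then
$$2hq<\sum_{w\in L}\deg(w)\le 5ha+hq,$$
so $a>q/5\ge h\binom{5h}{h}$. By pigeonhole, some $h$-subset of $L$ has at least $h$ common neighbours. Its common neighbours include the adjacent vertices $u$ and $v$. Thus $H$ contains $K_{h,h}$ with an edge inside a class, and so contains $F$, a contradiction. ∎

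**Lemma 5.** *Let $n$ be large in terms of $F$. Let $G$ be an $n$-vertex $F$-free graph with at least $n^2/4-m$ edges, where $m\le n^{3/2}$. Then its vertex set has a partition $U,W,T$ such that:*

*(i) $U$ and $W$ are independent, with at most $m$ non-edges between them;*

*(ii) $|T|\le12\Delta m/n$;*

*(iii) every set of at most $\Delta$ vertices of $W$ has at least $h$ common neighbours.*

*Proof.* Put $\gamma=1/(6\Delta)\le1/12$. As long as the current graph, on $j$ vertices say, has a vertex of degree less than $(\frac12-\gamma)j$, delete that vertex. Let $T$ be the set of deleted vertices, and let $H=G-T$ have $q$ vertices.

A deletion from a $j$-vertex graph $J$ lowers the quantity $|V(J)|^2/4-e(J)$ by at least $\frac{2j-1}{4}-(\frac12-\gamma)j=\gamma j-\frac14$. Summing over $q<j\le n$ gives
$$\Bigl(\frac{q^2}{4}-e(H)\Bigr)+|T|\Bigl(\frac{\gamma(n+q+1)}{2}-\frac14\Bigr)\le m. \tag{$*$}$$
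If $q<q_0$, the left side is $\gamma n^2/2-O(n)$, which exceeds $n^{3/2}$ for large $n$. So $q\ge q_0$. Since $\frac12-\gamma>\frac25$, Lemma 4 shows that $H$ is bipartite, with classes $U$ and $W$ say.

The first term in $(*)$ is at least $|U||W|-e(H)$, the number of non-edges between $U$ and $W$. The second is at least $\gamma n|T|/2$, since $q\ge3\Delta$. This proves (i) and (ii).

By the minimum degree of $H$, both classes have size between $(\frac12-\gamma)q$ and $(\frac12+\gamma)q$, and each vertex of $W$ has at most $2\gamma q$ non-neighbours in $U$. So a set of at most $\Delta$ vertices of $W$ has at least $(\frac12-\gamma-2\gamma\Delta)q\ge q/12\ge h$ common neighbours. ∎

*Proof of Theorem 2.* We may assume $C\alpha<1$. Put $d=n^{1/\Delta}$ and $m=\alpha nd\le n^{3/2}$, and take the partition from Lemma 5. We have $|T|\le12\Delta\alpha d\le d$, and $h\le d$ for large $n$. So Lemma 3 applies.

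At most $2m/d=2\alpha n$ vertices of $U\cup W$ are not light. Delete these vertices, together with $T$ and $B$. No non-edge between $U$ and $W$ survives, so the remaining vertices induce a complete bipartite graph. The number of deleted vertices is at most
$$2\alpha n+|T|+|T|(4d)^{\Delta-1}\le\bigl(2+12\Delta+3\Delta4^{\Delta}\bigr)\alpha n\le C\alpha n. \qquad ∎$$

## 4. Proof of Theorem 1(b)

Put $d=n^{1/(s+1)}$, $t=\lfloor\alpha d\rfloor$ and $b=\lfloor3d/2\rfloor$, and write $[t]=\{1,\dots,t\}$.

**The construction** (from [9]). For each $(i,j)\in[s]\times[t]$, take a path $P_{ij}$ on $2k-1$ vertices, with ends $u_{ij}$ and $v_{ij}$. These paths are pairwise disjoint. Split the other $n-(2k-1)st$ vertices as equally as possible into sets $X$ and $Y$.

Choose pairwise disjoint blocks $X_a\subseteq X$ and $Y_a\subseteq Y$ of size $b$, indexed by the vectors $a\in[t]^s$. They fit for large $n$, because $t^sb\le\frac32\alpha^sn\le\frac38n$. The graph $G_0$ consists of the paths and the following edges:

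- all edges between $X$ and $Y$, except those between $X_a$ and $Y_a$ for the same $a$;
- all edges from $u_{ij}$ to $X_a$ and from $v_{ij}$ to $Y_a$, whenever $a_i=j$.

Since $t^sb^2\le\frac94\alpha^snd\le ks\alpha nd$, we have
$$e(G_0)\ge|X||Y|-t^sb^2\ge\frac{n^2}{4}-kstn-t^sb^2\ge\frac{n^2}{4}-2ks\alpha nd .$$

**The graph $G_0$ is $F_{s,k}$-free.** Deleting the interior vertices of the paths leaves a bipartite graph, and these interior vertices have degree $2$. So every $(2k+1)$-cycle contains a whole path $P_{ij}$. Its other two vertices form an edge $xy$ with $x\in X_a$, $y\in Y_c$ and $a_i=c_i=j$.

In a copy of $F_{s,k}$, any two of the $s$ cycles share only two vertices, while each path has $2k-1\ge3$ vertices. Hence the cycles use $s$ different paths. As $s\ge2$, their common edge avoids these paths, so it is an edge $xy$ with $x\in X_a$ and $y\in Y_c$. Now $a_i=c_i=j$ for $s$ different pairs $(i,j)$. These pairs have different first coordinates, so $a=c$. But then $xy$ is not an edge, a contradiction.

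**Passing to a maximal graph.** Add edges to $G_0$ to obtain a maximal $F_{s,k}$-free graph $G$. There is still no edge between $X_a$ and $Y_a$, since such an edge would form a copy of $F_{s,k}$ with the paths $P_{1a_1},\dots,P_{sa_s}$.

Let $K$ be an induced complete bipartite subgraph of $G$. If $K$ contains vertices $x_a\in X_a$ and $y_a\in Y_a$, then they are non-adjacent and so lie in the same class of $K$. Two such pairs with indices $a\ne c$ lie in different classes, because $x_ay_c$ is an edge. So $K$ meets both $X_a$ and $Y_a$ for at most two indices $a$. For large $n$, it therefore omits at least
$$(t^s-2)b=\bigl(\tfrac32-o(1)\bigr)\alpha^sn\ge\alpha^sn$$
vertices. This completes the proof of Theorem 1. ∎

**Remarks on the formulation in [9].**

1. The theorem there measures the number of edges against $\mathrm{ex}(n,F_{s,k})$. This equals $\lfloor n^2/4\rfloor$ for large $n$: bipartite graphs are $F_{s,k}$-free, and Lemma 5(i) with $m=n^2/4-e(G)$ forces $m\ge0$.
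2. The construction is stated there for $n\ge8k^2s^2/\alpha$, with roundings suppressed. A stronger restriction on $n$ is necessary. For $\alpha=8k^2s^2/n$ and large $n$, Lemma 5 gives $T=\emptyset$, so a maximal graph with the stated number of edges is complete bipartite. This does not affect the asymptotic theorem.
3. For fixed $\alpha$ and large $n$, an intermediate estimate in [9] bounds the number of deleted vertices by $O(\alpha^{(s+1)/2}n)$. We recover the linear bound stated in their Lemma 1.7, but not this finer estimate.

## 5. Higher chromatic numbers

Lemma 3 does not require $W$ to be independent, so it also applies to multipartite graphs. In this section only, we replace Lemma 4 by the following theorem of Erdős and Simonovits [3], which extends [1].

> If $\chi(F)=r+1\ge3$, $F$ has a critical edge and $c>\frac{3r-4}{3r-1}$, then for all sufficiently large $q$, every $q$-vertex $F$-free graph with minimum degree at least $cq$ is $r$-partite.

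**Theorem 6.** *Let $F$ have chromatic number $r+1\ge3$, a critical edge and maximum degree $\Delta$. Put $C=r^3\Delta4^{\Delta+1}$. For $n\ge n_0(F)$ and every $\alpha>0$, every $n$-vertex maximal $F$-free graph with at least $(1-\frac1r)\frac{n^2}{2}-\alpha n^{1+1/\Delta}$ edges has an induced complete $r$-partite subgraph on at least $(1-C\alpha)n$ vertices.*

*Proof.* Assume $C\alpha<1$, and put
$$d=n^{1/\Delta},\qquad m=\alpha nd,\qquad \rho=1-\frac1r,\qquad \gamma=\frac1{2r^2\Delta}.$$
Then $\rho-\gamma>\frac{3r-4}{3r-1}$. Repeatedly delete a vertex of degree less than $(\rho-\gamma)j$ from the current $j$-vertex graph. With $T,H,q$ as in Lemma 5, the same summation gives
$$\Bigl(\frac{\rho q^2}{2}-e(H)\Bigr)+|T|\,\frac{\gamma(n+q+1)-\rho}{2}\le m\le n^{3/2} .$$
As before, this forces $q$ to exceed any given constant once $n$ is large. So $H$ is $r$-partite, with classes $V_1,\dots,V_r$ say. Since $\sum_{i<j}|V_i||V_j|\le\rho q^2/2$, there are at most $m$ non-edges between classes, and
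$$|T|\le \frac{2m}{\gamma n}=4r^2\Delta\alpha d\le d .$$

Each vertex of $H$ has at most $(\frac1r+\gamma)q$ non-neighbours in $H$, counting itself. So every class has size between $(\frac1r-(r-1)\gamma)q$ and $(\frac1r+\gamma)q$, and each vertex has at most $r\gamma q$ non-neighbours in the other classes. Hence any set of at most $\Delta$ vertices of $H-V_i$ has at least
$$\Bigl(\frac1r-(r-1)\gamma-\Delta r\gamma\Bigr)q\ge\frac{q}{4r}\ge h$$
common neighbours in $V_i$. Lemma 3 therefore applies with $U=V_i$ and $W=V(H)\setminus V_i$. Call the resulting set $B^{(i)}$.

Delete $T$, all the sets $B^{(i)}$, and the at most $2\alpha n$ vertices that lie in more than $d$ non-edges between classes. Every surviving vertex is light in each of the $r$ applications of Lemma 3, so no non-edge between classes survives. The number of deleted vertices is at most
$$2\alpha n+|T|+r|T|(4d)^{\Delta-1}\le\bigl(2+4r^2\Delta+r^3\Delta4^\Delta\bigr)\alpha n\le C\alpha n. \qquad ∎$$

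Thus Gerbner's conjecture for graphs with a critical edge becomes true when the exponent $1+1/r$ is replaced by $1+1/\Delta(F)$. The graphs $K_{r+1}$, $C_{2k+1}$ and $F_{s,k}$ (with $s,k\ge2$) have maximum degrees $r$, $2$ and $s+1$. So Theorem 6 gives the stability halves of the theorems of [6], [10] and [9], each with its sharp exponent.

## References

[1] B. Andrásfai, P. Erdős and V. T. Sós, On the connection between chromatic number, maximal clique and minimal degree of a graph, *Discrete Math.* 8 (1974), 205–218.

[2] B. Bollobás, On generalized graphs, *Acta Math. Acad. Sci. Hungar.* 16 (1965), 447–452.

[3] P. Erdős and M. Simonovits, On a valence problem in extremal graph theory, *Discrete Math.* 5 (1973), 323–334.

[4] D. Gerbner, A note on stability for maximal $F$-free graphs, arXiv:2101.03223.

[5] T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954), 50–57.

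[6] K. Popielarz, J. Sahasrabudhe and R. Snyder, A stability theorem for maximal $K_{r+1}$-free graphs, *J. Combin. Theory Ser. B* 132 (2018), 236–257; arXiv:1608.04675.

[7] Zs. Tuza, Inequalities for two set systems with prescribed intersections, *Graphs Combin.* 3 (1987), 75–80.

[8] M. Tyomkyn and A. J. Uzzell, Strong Turán stability, *Electron. J. Combin.* 22 (2015); arXiv:1409.8665.

[9] J. Wang, S. Wang and W. Yang, Counterexamples to Gerbner's conjecture on stability of maximal $F$-free graphs, arXiv:2205.00426.

[10] J. Wang, S. Wang, W. Yang and X. Yuan, A stability theorem for maximal $C_{2k+1}$-free graphs, arXiv:2011.11427.
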